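\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A birth-and-death approach for sampling\\ mean-field Gibbs measures at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Langevin dynamics of $N$ particles in mean-field interaction needs a time exponential in $N$ to reach equilibrium if the free energy has two wells. We show that this barrier disappears when particles are added and removed one at a time, with an interaction normalised by the current size of the system. For every bounded pair interaction, at every temperature, the resulting Metropolis process has relaxation time of order exactly $N^2$ and mixing time $O(N^2\ln N)$. No convexity, continuity or non-degeneracy is assumed, and first-order phase transitions are covered. A self-tuning version, which uses no information on the free energy, samples the Gibbs measure in $O(N^2\ln^2N)$ steps. At phase coexistence, the exponent $2$ is optimal among all algorithms that access the one-particle reference measure through samples.
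\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.}
Let $m$ be a probability measure on a standard Borel space $S$, and let $W$ be a symmetric measurable function on $S^2$. We consider the free energy
\[
\F(\rho)=\frac12\iint W\,\dd\rho\,\dd\rho+\mathcal H(\rho|m),\qquad \F_*=\inf\F,
\]
where $\mathcal H$ is the relative entropy, and the Gibbs measures
\[
\mu_n=\frac{e^{-U_n}}{Z_n}\,m^{\otimes n},\qquad U_n(\bx)=\frac1{2n}\sum_{i,j=1}^nW(x_i,x_j).
\]
Typically $S=\R^d$ and $m\propto e^{-V}$, and the temperature is absorbed in $V$ and $W$. For large $N$, the empirical distribution under $\mu_N$ concentrates near the global minimisers of $\F$. To sample $\mu_N$, one must therefore solve a non-convex minimisation problem over probability measures, and also find the right weights for its solutions. The Langevin particle system fails at this task, since it stays near a local minimiser for a time $e^{cN}$ \cite{Mon,Ban}.

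Leclerc and Monmarch\'e \cite{LM} accelerate the transitions by coupling the particles to a macroscopic variable kept at a fixed temperature. Their method needs a splitting of the energy into a nearly convex part and a concave part of finite rank. It targets a tempered law in place of $\mu_N$, and its guarantees are limit theorems on bounded time intervals. This leaves a basic question open. Is there a local dynamics, built without knowledge of the landscape, which samples $\mu_N$ in polynomial time whatever the interaction and the temperature?

We give a positive answer for all bounded $W$, and we identify the optimal exponent. The Metropolis process that adds or removes a single particle at each step relaxes in order $N^2$ steps. A variant has the same relaxation time for the quadratic interaction of \cite{LM}.

\paragraph{Related literature.}
Fast convergence of the Langevin system is known under conditions on the free energy that exclude metastability, see \cite{BBD} and its references. In the metastable regime, the most studied examples are the mean-field Ising and Potts models. For the latter, simulated tempering \cite{MP} with the usual temperature ladder can be exponentially slow \cite{BR}. Polynomial samplers for it have been obtained by flattening the law of the order parameter \cite{BR}, by a suitable initialisation \cite{BGZ}, by annealing away from coexistence \cite{HJLWZ}, and recently by a form of parallel tempering \cite{Rud}. For Ising models of approximately low rank, \cite{KLR} combines tempering with a grid over the Hubbard--Stratonovich variable.

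Varying the size of a system during a simulation is an old idea \cite{LS,Iba}. Its version for data sets is analysed on particular models in \cite{OGJ}, and a slow addition of particles serves as an annealing schedule in \cite{YS}. The closest work is that of Paulin, Jasra and Thiery \cite{PJT}. They run sequential Monte Carlo along Potts models of increasing size, prove a polynomial cost for three colours at the critical temperature, and suggest that the approach applies more widely. To our knowledge, neither a mixing bound for general interactions nor the optimal exponent was known.

\paragraph{Organisation.}
The process is defined in Section~\ref{sec:process} and compared with collective-variable methods in Section~\ref{sec:CV}. Section~\ref{sec:not} fixes the notation. The results are stated and illustrated in Section~\ref{sec:results}, and proved in Section~\ref{sec:proofs}.

\subsection{Birth-and-death approach}\label{sec:process}

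Fix $N\geqslant2$ and weights $w_0,\dots,w_N>0$. A state is an unordered configuration $\bx$ of $n\leqslant N$ particles. The empty configuration is $\varnothing$, with $U_0=0$ and $Z_0=1$. The process $(\bX_t)_{t\geqslant0}$ makes two kinds of proposals, each at rate one:
\begin{itemize}
\item if $n<N$, add a particle drawn from $m$;
\item if $n>0$, remove a particle chosen uniformly.
\end{itemize}
A proposal $\bx'$ with $n'$ particles is accepted with probability
\[
1\wedge\frac{w_{n'}e^{-U_{n'}(\bx')}}{w_ne^{-U_n(\bx)}}.
\]
We call each proposal a step. It costs at most one draw from $m$ and $O(N)$ evaluations of $W$. The process is reversible with respect to
\[
\Pi=\sum_{n=0}^Np_n\mu_n,\qquad p_n\propto w_nZ_n .
\]
In particular, its equilibrium conditioned on having $N$ particles is exactly $\mu_N$. The weights are called \emph{$A$-balanced} if $p_n\leqslant Ap_{n'}$ for all $n,n'$. Theorem~\ref{thm:sampling} shows how to learn such weights.

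Here is a heuristic reason to expect fast mixing. With balanced weights, the effective energy of $n$ particles with empirical distribution $\rho$ is $n(\F(\rho)-\F_*)$. This quantity does not increase when $n$ decreases at fixed $\rho$. Hence every well is connected to $\varnothing$ without a barrier. Moreover, $\F$ is the same for all $n$, so no phase transition is crossed on the way.

\subsection{Relation to collective-variable methods}\label{sec:CV}

In the heuristic above, $n$ is an inverse temperature for the macroscopic state. Varying it heats all collective variables at once, and leaves the temperature of the particles unchanged. Unlike in \cite{LM}, the user does not have to select any of these variables.

A collective variable does appear in our proof, which is a two-scale argument in the sense of \cite{GOVW,JSTV}. The variable is the vector of numbers of particles in the cells of a Szemer\'edi partition for $W$. Given this vector, the particles satisfy a Poincar\'e inequality uniformly in $n$. The vector itself is governed by a real-analytic free energy, although $W$ is only measurable. The minimisers of this free energy may form a singular set, and we use Hironaka's theorem to deal with it.

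\subsection{Some definitions and notations}\label{sec:not}

We write $\pi_\bx=\frac1n\sum_i\delta_{x_i}$, and $G(\rho,\rho')=\iint G\,\dd\rho\,\dd\rho'$ and $G(x,\rho)=G(\delta_x,\rho)$ for a kernel $G$. A \emph{test function} is a function $f$ on $\bigsqcup_nS^n$ which is bounded, measurable and symmetric on each $S^n$. With $\bx^{-i}$ the configuration $\bx$ without $x_i$, set
\[
\partial_if(\bx)=f(\bx)-f(\bx^{-i}),\qquad D_n(f)=\mu_n\big((\partial_nf)^2\big),\qquad \Sigma_n(f)=\sum_{j=1}^nD_j(f).
\]
The Dirichlet form of the process is
\begin{equation}\label{eq:dirichlet}
\D(f)=\sum_{n=1}^N\int(\partial_nf)^2\,\dd\big[(p_n\mu_n)\wedge(p_{n-1}\mu_{n-1}\otimes m)\big].
\end{equation}
The relaxation time is $t_{\rm rel}=\sup_f\Var_\Pi(f)/\D(f)$. The mixing time $t_{\rm mix}(\varepsilon)$ is the first time at which, from every initial configuration, the law of the process is within $\varepsilon$ of $\Pi$ in total variation. The Euclidean norm is $|\cdot|$. Constants $c,C>0$ may change from line to line, and $a\asymp b$ means $ca\leqslant b\leqslant Ca$.

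\section{Theoretical results}\label{sec:results}

Except in Proposition~\ref{prop:quad}, we work under the following condition only.

\begin{assumption}\label{ass}
There is $K>0$ such that $|W(x,y)|\leqslant K$ for all $x,y\in S$.
\end{assumption}

\subsection{Long-time convergence}

All our upper bounds rest on a functional inequality which involves neither $N$ nor the weights.

\begin{theorem}\label{thm:hardy}
Under Assumption~\ref{ass}, there is $C=C(m,W)$ such that, for all $n\geqslant1$ and all test functions $f$,
\begin{equation}\label{eq:hardy}
\int\big(f-f(\varnothing)\big)^2\,\dd\mu_n\leqslant C\,n\sum_{j=1}^nD_j(f).
\end{equation}
The inequality also holds with $Cn$ replaced by $C_Kn^{C_K}$, where $C_K$ depends only on $K$.
\end{theorem}

For $W=0$, \eqref{eq:hardy} is the Cauchy--Schwarz inequality. The theorem says that a bounded interaction, however strong, costs only a constant factor.

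\begin{theorem}\label{thm:mixing}
Under Assumption~\ref{ass}, for each $A\geqslant1$ there is $C=C(m,W,A)$ such that, for all $N\geqslant2$, all $A$-balanced weights and all $\varepsilon\in(0,1/2)$,
\[
C^{-1}N^2\leqslant t_{\rm rel}\leqslant CN^2,\qquad t_{\rm mix}(\varepsilon)\leqslant CN^2\ln(N/\varepsilon).
\]
Moreover, $t_{\rm rel}\leqslant AC_KN^{C_K}$, where $C_K$ depends only on $K$.
\end{theorem}

The last bound is independent of $S$ and $m$, hence of the dimension and of the confining potential. The bounds on $t_{\rm rel}$ persist if the particles follow their Langevin dynamics between jumps. Indeed, this only adds to $\D$ a non-negative term which vanishes on functions of $n$.

\subsection{Sampling and optimality}

To sample $\mu_N$, run the process from $\varnothing$ up to time $T$. Return, in random order, the configuration at a time chosen uniformly among those at which there are $N$ particles. If there is no such time, return any configuration. We call this \emph{the sampler with horizon $T$}.

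The weights can be learnt by a recursion of multicanonical type \cite{BN}. Let $M$ run through $2,4,8,\dots$, up to the first value $M\geqslant N$. Stage $M$ starts with guesses $a_0,\dots,a_M$ for $\ln Z_0,\dots,\ln Z_M$, which are all zero at the first stage.
\begin{enumerate}
\item Run $\lceil20\ln N\rceil$ independent copies of the process with maximal size $M$ and weights $e^{-a_n}$, from $\varnothing$, for a time $M^2\ln N$.
\item Add to each $a_n$ the median over the copies of $\ln(T_n/T_0)$, where $T_n$ is the time spent with $n$ particles. (Use the value $0$ if $T_n=0$.)
\item Define $a_n$ for $M<n\leqslant2M$ by affine extrapolation from $a_{M/2}$ and $a_M$.
\end{enumerate}
The \emph{self-tuning sampler} performs these stages, then runs the sampler with weights $(e^{-a_n})_{n\leqslant N}$ and horizon $N^2\ln^2N$. Its only inputs are $N$, draws from $m$ and evaluations of $W$.

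\begin{theorem}\label{thm:sampling}
Under Assumption~\ref{ass}, the following holds for all $N\geqslant2$.
\begin{enumerate}
\item With $A$-balanced weights, the law of the output of the sampler with horizon $T$ is within $C(m,W,A)N/\sqrt T$ of $\mu_N$ in total variation.
\item The self-tuning sampler makes $O(N^2\ln^2N)$ steps on average, with an absolute constant. The law of its output is within $C(m,W)/\ln N$ of $\mu_N$. Moreover, at the last stage, $|2(a_{M/2}-a_M)/M-\F_*|\leqslant C(m,W)/N$ with probability tending to one.
\end{enumerate}
\end{theorem}

The order $N^2$ cannot be improved when phases coexist, in the sense that some observable $\pi_\bx(\varphi)$ does not concentrate under $\mu_N$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass}, let $\varphi:S\to[-1,1]$ satisfy $\Var_{\mu_N}(\pi_\bx(\varphi))\geqslant v>0$, and let $m'\propto e^{\varphi/N}m$. Consider an algorithm which receives independent draws from either $m$ or $m'$, without being told which. Suppose that in both cases its output is within $v/60$, in total variation, of the corresponding $N$-particle Gibbs measure. Then, under $m$, it uses at least $v^3N^2/54000$ draws on average.

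Conversely, the sampler achieves this accuracy in both cases, with the same weights and at most $C(m,W)v^{-2}N^2$ draws on average.
\end{theorem}

\subsection{Examples}

Assumption~\ref{ass} covers the Gaussian interaction $W=-\alpha e^{-|x-y|^2/2}$ of \cite{LM}, without truncation, in any dimension and with any confinement. It covers the Kuramoto model and the attention model $W=-\alpha e^{\beta x\cdot y}$ on the sphere, where minimisers can form continuous families. It also covers the Potts model $W=-\beta\mathbf 1_{x=y}$ for all $\beta$, including the first-order transition. Theorem~\ref{thm:lower} applies, with $v$ independent of $N$, to the Ising and Potts models at low temperature.

The attractive quadratic interaction is unbounded, but it can be treated as well.

\begin{proposition}\label{prop:quad}
Let $W(x,y)=-\varphi(x)\cdot\varphi(y)$, where $\varphi:S\to\R^r$ and $m(e^{c|\varphi|^2})<\infty$ for some $c>1/2$. Then \eqref{eq:hardy} holds. Consider the process which removes a uniformly chosen particle at rate one and, if $n<N$, adds $y$ with intensity $\frac{w_{n+1}}{w_n}e^{U_n(\bx)-U_{n+1}(\bx,y)}m(\dd y)$. For $A$-balanced weights, it satisfies $t_{\rm rel}\asymp N^2$.
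\end{proposition}

This includes the double-well and multi-well models of \cite{LM} at every temperature $\sigma^2$, with $m\propto e^{-(V(x)+x^2/2)/\sigma^2}$ and $\varphi(x)=x/\sigma$.

\begin{remark}
The results concern the dependence on $N$. Our proof gives no explicit value for $C(m,W)$, and $C_K$ inherits the very large bounds of the regularity lemma. We do not know whether the logarithm in the mixing time is needed, and we do not treat singular or many-body interactions. Finally, our target is $\mu_N$, so the sampler selects global minimisers. The method of \cite{LM} is designed to visit the other local minimisers too.
\end{remark}

\section{Proofs}\label{sec:proofs}

Under Assumption~\ref{ass}, $|U_n(\bx)-U_{n-1}(\bx^{-n})|\leqslant3K/2$. Hence
\begin{equation}\label{eq:ratio}
e^{-3K}\mu_{n-1}\otimes m\leqslant\mu_n\leqslant e^{3K}\mu_{n-1}\otimes m.
\end{equation}

\subsection{Microscopic scale}

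In this section, $c$, $C$ and the threshold $n_0$ depend only on $K$, and $f$ is a test function.

\subsubsection{Choice of a collective variable}

We may assume that $m$ has no atoms. Otherwise, replace $S$ by $S\times[0,1]$ and $m$ by its product with the Lebesgue measure, and let $W$ and $f$ ignore the new coordinate. This changes neither $Z_n$, nor $\F_*$, nor the integrals involving $f$.

Given a partition $S_1,\dots,S_q$ into sets of measure $1/q$, let $m_a=m(\cdot|S_a)$. Put $R=W-W(m_a,m_b)$ on $S_a\times S_b$, so that $|R|\leqslant2K$. Let $\varepsilon_{ab}$ be the norm of the operator with kernel $R$ from $L^2(m_b)$ to $L^2(m_a)$, and set
\[
\square_{ab}=\sup_{B\subset S_a,\,B'\subset S_b}\Big|\int_{B\times B'}R\,\dd m_a\,\dd m_b\Big|.
\]
Szemer\'edi's lemma for kernels \cite{LSz} states that, for each $\delta>0$, there is such a partition with $2\leqslant q\leqslant q_0(K,\delta)$ and $q^{-2}\sum_{a,b}\square_{ab}\leqslant\delta$. Integrating $x,x'$ against $m_a$ and $y,y'$ against $m_b$, we have
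\[
\varepsilon_{ab}^4\leqslant\int R(x,y)R(x,y')R(x',y)R(x',y')\leqslant4(2K)^3\,\square_{ab}.
\]
The first inequality holds because the integral is the sum of the fourth powers of the singular values. The second follows by fixing $(x',y')$. After changing $\delta$, we can thus ensure $q^{-2}\sum_{a,b}\varepsilon_{ab}^4\leqslant\delta$.

Let $\Lambda=16e^{3K}$, $\eta=e^{-6K}/(16q^3)$ and $r=q-1$. In the $r$-dimensional affine space $\{\theta\in\R^q:\sum_a\theta_a=1\}$, consider the convex bodies
\[
\Omega=\{q|\theta|^2\leqslant\Lambda,\ \min_a\theta_a\geqslant\eta\},\qquad
\Omega'=\{q|\theta|^2\leqslant2\Lambda,\ \min_a\theta_a\geqslant\eta/2\}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:small}
\sum_{a,b}\theta_a\theta_b\,\varepsilon_{ab}^2\leqslant\varepsilon_0^2:=2\Lambda\sqrt\delta\qquad\text{for all }\theta\in\Omega'.
\end{equation}
Lemmas~\ref{lem:poincare} and~\ref{lem:omega} will require $\varepsilon_0$ to be smaller than a constant which depends on $K$ but not on $q$. We fix $\delta$ accordingly, so that $q$ is bounded in terms of $K$.

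The \emph{count vector} $k\in\N^q$ of a configuration lists its numbers of particles in $S_1,\dots,S_q$. Its size is $n=\sum_ak_a$. Let $P(k)$ be the $\mu_n$-probability of the count vector $k$, and let $\mu^k$ be the corresponding conditional law. Set
\[
\bar f(k)=\mu^k(f),\qquad d(k)=\mu^k\Big(\frac1n\sum_{i=1}^n(\partial_if)^2\Big),
\]
so that $D_n(f)=\sum_kP(k)d(k)$, the sum being over vectors of size $n$. We denote by $(e_a)$ the canonical basis of $\R^q$. The first lemma removes the count vectors outside $n\Omega$.

\begin{lemma}\label{lem:local}
For $n\geqslant n_0$,
\[
\mu_n(f^2)\leqslant\frac12\mu_{n-1}(f^2)+CD_n(f)+2\sum_{k\in n\Omega}P(k)\mu^k(f^2).
\]
\end{lemma}

\begin{proof}
Take $n_0\geqslant1/\eta$ and write $J(k)=P(k)\mu^k(f^2)$. If $k_a\geqslant1$, consider the event that the count vector is $k$ and $x_n\in S_a$. Over this event, the integral of $f^2$ against $\mu_n$ is $\frac{k_a}nJ(k)$. The integral of $f(\bx^{-n})^2$ against $\mu_{n-1}\otimes m$ is $\frac1qJ(k-e_a)$. By \eqref{eq:ratio},
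\begin{align}
\frac{k_a}nJ(k)&\leqslant2P(k)d(k)+\frac{2e^{3K}}qJ(k-e_a),\label{eq:down}\\
\frac1qJ(k-e_a)&\leqslant2e^{3K}\Big(P(k)d(k)+\frac{k_a}nJ(k)\Big).\label{eq:up}
\end{align}

Suppose first that $q|k|^2>\Lambda n^2$. Multiply \eqref{eq:down} by $nk_a/|k|^2\leqslant qk_a/(\Lambda n)$ and sum over $a$:
\[
J(k)\leqslant CP(k)d(k)+\frac18\sum_a\frac{k_a}nJ(k-e_a).
\]
For $l$ of size $n-1$ we have $\sum_a(l_a+1)/n\leqslant2$. These vectors $k$ therefore contribute at most $CD_n(f)+\frac14\mu_{n-1}(f^2)$ to $\mu_n(f^2)$.

Suppose next that $k_a<\eta n$ for some $a$. Choose $b$ with $k_b\geqslant n/q$ and set $k'=k-e_b+e_a$, so that $k'_a\leqslant2\eta n$. Apply \eqref{eq:down} to $(k,b)$, then \eqref{eq:up} to $(k',a)$:
\[
J(k)\leqslant CP(k)d(k)+CP(k')d(k')+8qe^{6K}\eta\,J(k').
\]
Each $k'$ arises from at most $q^2$ vectors $k$. By the choice of $\eta$, these vectors contribute at most $CD_n(f)+\frac12\mu_n(f^2)$. Adding the contributions and rearranging gives the result.
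\end{proof}

\subsubsection{Conditional Poincar\'e inequality}

In the next two proofs, $k=n\theta$ with $\theta\in\Omega'$. We fix labels $a_1,\dots,a_n$, among which each $a$ appears $k_a$ times. Let $\tmu$ be $\mu_n$ conditioned on $\prod_iS_{a_i}$, that is,
\[
\tmu\propto\exp\Big(-\frac1{2n}\sum_{i,j}R(x_i,x_j)\Big)\bigotimes_im_{a_i}.
\]
Symmetric functions have the same law under $\tmu$ and under $\mu^k$.

\begin{lemma}\label{lem:poincare}
For $n\geqslant n_0$, $k\in n\Omega'$ and $1\leqslant a\leqslant q$,
\[
\Var_{\mu^k}(f)\leqslant2n\,d(k),\qquad|\bar f(k)-\bar f(k-e_a)|^2\leqslant C\,d(k).
\]
\end{lemma}

\begin{proof}
Let $i\neq j$. Given the other coordinates, the law of $(x_i,x_j)$ under $\tmu$ is proportional to $e^{-R/n}\sigma_i\otimes\sigma_j$, for probability measures $\sigma_i\leqslant e^{4K}m_{a_i}$ and $\sigma_j\leqslant e^{4K}m_{a_j}$. Its density with respect to $\sigma_i\otimes\sigma_j$ is $1-(R-R(\sigma_i,\sigma_j))/n+O(n^{-2})$. Let $u$ and $v$ be centred and of norm one in $L^2(\sigma_i)$ and $L^2(\sigma_j)$. Under the conditional law, their means are $O(1/n)$ and their variances are at least $e^{-4K}$. The mean of $u(x_i)v(x_j)$ is at most $e^{4K}\varepsilon_{a_ia_j}/n+O(n^{-2})$ in absolute value. The conditional maximal correlation of $x_i$ and $x_j$ is thus at most
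\[
c_{ij}=C_0\big(\varepsilon_{a_ia_j}/n+1/n^2\big),
\]
where $C_0$ depends on $K$ but not on $q$. By \eqref{eq:small}, $(\sum_{i\neq j}c_{ij}^2)^{1/2}\leqslant C_0(\varepsilon_0+1/n)\leqslant1/2$, provided $\varepsilon_0$ is small and $n_0$ is large.

We now use a classical argument on angles between subspaces, see e.g.\ \cite{Kas}. Let $Q_ig=g-\tmu(g|\bx^{-i})$, an orthogonal projection of $L^2(\tmu)$. The Friedrichs cosine of two closed subspaces is the supremum of $\langle u,v\rangle$ over $u$ and $v$ in their respective unit balls, both orthogonal to the intersection. For $\ker Q_i$ and $\ker Q_j$, it is at most $c_{ij}$ by the above. It is unchanged when both subspaces are replaced by their orthogonal complements \cite{Deu}. So, with $Q_{ij}$ the projection on the intersection of the ranges of $Q_i$ and $Q_j$,
\[
\langle Q_ig,Q_jg\rangle=\|Q_{ij}g\|^2+\langle(Q_i-Q_{ij})g,(Q_j-Q_{ij})g\rangle\geqslant-c_{ij}\|Q_ig\|\,\|Q_jg\|.
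\]
Summing over $i,j$ shows that $Q=\sum_iQ_i$ satisfies $Q^2\geqslant Q/2$. The kernel of $Q$ consists of the constants, since $\tmu$ is equivalent to a product measure. Therefore
\begin{equation}\label{eq:ES}
\Var_{\tmu}(g)\leqslant2\sum_i\|Q_ig\|^2\qquad\text{for all }g\in L^2(\tmu).
\end{equation}
As $\|Q_if\|\leqslant\|\partial_if\|$, the first claim follows.

For the second claim, take $a_n=a$. Let $\chi(\bx^{-n})$ be the density of $\mu_{n-1}(\cdot|\prod_{i<n}S_{a_i})$ with respect to the law of $\bx^{-n}$ under $\tmu$. Then $1/\chi$ is proportional to $\int e^{U_{n-1}(\bx^{-n})-U_n(\bx)}m_a(\dd x_n)$. Hence $\chi\leqslant e^{3K}$, and changing one coordinate changes $\chi$ by at most $C/n$. By \eqref{eq:ES}, $\Var_{\tmu}(\chi)\leqslant C/n$. Since $\tmu(\chi)=1$,
\begin{equation}\label{eq:cov}
\bar f(k)-\bar f(k-e_a)=\tmu(\chi\,\partial_nf)-\Cov_{\tmu}(f,\chi).
\end{equation}
We conclude by Cauchy--Schwarz, the first claim, and $\tmu((\partial_nf)^2)\leqslant nd(k)/k_a\leqslant2d(k)/\eta$.
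\end{proof}

\subsubsection{Coarse-grained free energy}

\begin{lemma}\label{lem:omega}
There is a $C$-Lipschitz function $\omega:\Omega'\to[0,\infty)$, real-analytic in the interior of $\Omega'$, such that
\[
Z_nP(k)\asymp n^{-r/2}e^{-n\F_*-n\omega(k/n)}\qquad\text{for }n\geqslant n_0,\ k\in n\Omega'.
\]
Its zero set is non-empty and lies in the interior of $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: definition of $\omega$.} For a bounded measurable function $h$, let $\rho_a[h]$ be the probability measure proportional to $e^{-h}m_a$. Set
\[
\rho_\theta[h]=\sum_a\theta_a\rho_a[h],\qquad T_\theta h=R(\cdot,\rho_\theta[h]).
\]
Let $\|\cdot\|_\theta$ be the norm of $L^2(m_\theta)$, where $m_\theta=\sum_a\theta_am_a$. For $\theta\in\Omega'$, the map $T_\theta$ takes values in the ball $\mathcal B=\{\|h\|_\infty\leqslant2K\}$. At $h\in\mathcal B$, the derivative of $\dd\rho_b[h]/\dd m_b$ in a direction $u$ has norm at most $e^{4K}\|u\|_{L^2(m_b)}$ in $L^2(m_b)$. With \eqref{eq:small}, and for $\varepsilon_0$ small, this gives
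\[
\|DT_\theta(h)u\|_\theta\leqslant e^{4K}\varepsilon_0\|u\|_\theta\leqslant\tfrac12\|u\|_\theta,\qquad\|DT_\theta(h)u\|_\infty\leqslant C\|u\|_\theta .
\]
So the iterates of $T_\theta$ converge uniformly to a unique fixed point $h_\theta\in\mathcal B$. The $j$-th power of $DT_\theta(h_\theta)$ has norm at most $C2^{-j}$ for $\|\cdot\|_\infty$, so $I-DT_\theta(h_\theta)$ has an inverse of norm at most $C$. By the analytic implicit function theorem in the space of bounded measurable functions, $\theta\mapsto h_\theta$ is analytic, with derivative bounded by $C$.

Write $\rho_a=\rho_a[h_\theta]$ and $\rho_\theta=\rho_\theta[h_\theta]$, and define $\omega(\theta)=\F(\rho_\theta)-\F_*$. The regularity of $\omega$ follows from
\[
\F(\rho_\theta)=\sum_a\theta_a\ln(q\theta_a)+\psi(\theta),\qquad\psi(\theta)=\sum_a\theta_a\mathcal H(\rho_a|m_a)+\frac12W(\rho_\theta,\rho_\theta).
\]

\emph{Step 2: zeros of $\omega$.} The sublevel sets of the entropy are weakly compact in $L^1(m)$, and the energy is weakly sequentially continuous on them. So $\F$ has a minimiser. Any minimiser satisfies the Euler--Lagrange equation $\rho\propto e^{-W(\cdot,\rho)}m$. Its density lies in $[e^{-2K},e^{2K}]$, so $\theta=(\rho(S_a))_a$ is in the interior of $\Omega$. Since $W(\cdot,\rho)-R(\cdot,\rho)$ is constant on each cell, $R(\cdot,\rho)$ is a fixed point of $T_\theta$. Thus $\rho=\rho_\theta$ and $\omega(\theta)=0$. Conversely, if $\omega(\theta)=0$, then $\rho_\theta$ is a minimiser, so $\theta$ is in the interior of $\Omega$.

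\emph{Step 3: the law of the count vector.} Let $\hat\rho=\bigotimes_i\rho_{a_i}$. For $\bx\in\prod_iS_{a_i}$, the measure $\pi_\bx-\rho_\theta$ gives mass zero to every cell. Expanding $U_n=\frac n2W(\pi_\bx,\pi_\bx)$ around $\rho_\theta$, the linear term is therefore $n(\pi_\bx-\rho_\theta)(h_\theta)$. It cancels against the density of $\hat\rho$, and we get
\[
e^{-U_n}\bigotimes_im_{a_i}=e^{-n\psi(\theta)-Y}\hat\rho,\qquad Y=\frac n2R(\pi_\bx-\rho_\theta,\pi_\bx-\rho_\theta).
\]
Hence $Z_nP(k)=\binom nkq^{-n}e^{-n\psi(\theta)}\hat\rho(e^{-Y})$, where $\binom nk$ is the multinomial coefficient. By Stirling's formula, it remains to show that $\hat\rho(e^{-Y})\asymp1$. Since $\tmu\propto e^{-Y}\hat\rho$, Jensen's inequality gives
\[
-\hat\rho(Y)\leqslant\ln\hat\rho(e^{-Y})\leqslant-\tmu(Y).
\]
By independence, $|\hat\rho(Y)|\leqslant4K$. We bound $\tmu(Y)$ by a second-moment argument in the spirit of \cite{Cha}.

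Set $h_\bx=R(\cdot,\pi_\bx)\in\mathcal B$ and $\xi_i=\delta_{x_i}-\rho_{a_i}[h_\bx]$. Write $\pi_\bx-\rho_\theta=\xi+\zeta$, with $\xi=\frac1n\sum_i\xi_i$ and $\zeta=\rho_\theta[h_\bx]-\rho_\theta$. We claim that, for every bounded kernel $G$,
\begin{equation}\label{eq:stein}
\big|\tmu\big(G(\xi,\xi)\big)\big|\leqslant C\|G\|_\infty/n.
\end{equation}
Indeed, for $i\neq j$, let $h=\frac1n\sum_{l\neq i,j}R(\cdot,x_l)$. Replacing $h_\bx$ by $h$ changes $\xi_i$ and $\xi_j$ by $O(1/n)$ in total variation. Given the other coordinates, the law of $(x_i,x_j)$ is within $O(1/n)$ of $\rho_{a_i}[h]\otimes\rho_{a_j}[h]$, under which the modified $G(\xi_i,\xi_j)$ is centred. So $\tmu(G(\xi_i,\xi_j))=O(\|G\|_\infty/n)$. The $n$ diagonal terms are $O(\|G\|_\infty)$, and \eqref{eq:stein} follows.

Now $R(\cdot,\xi)=h_\bx-T_\theta h_\bx$. Taking $G(y,y')=\int R(z,y)R(z,y')m_\theta(\dd z)$ in \eqref{eq:stein} gives $\tmu(\|R(\cdot,\xi)\|_\theta^2)\leqslant C/n$. By Step 1,
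\[
\|\dd\zeta/\dd m_\theta\|_\theta\leqslant e^{4K}\|h_\bx-h_\theta\|_\theta\leqslant2e^{4K}\|R(\cdot,\xi)\|_\theta .
\]
Thus $R(\xi,\zeta)$ and $R(\zeta,\zeta)$ have mean $O(1/n)$ under $\tmu$. The same holds for $R(\xi,\xi)$ by \eqref{eq:stein}. Hence $|\tmu(Y)|\leqslant C$.
\end{proof}

\subsection{Macroscopic scale}

By Lemma~\ref{lem:omega}, the law of $k/n$ is comparable to a discretisation of
\[
\nu_n(\dd\theta)=\frac1{I_n}e^{-n\omega(\theta)}\mathbf 1_\Omega(\theta)\,\dd\theta,\qquad I_n=\int_\Omega e^{-n\omega}.
\]
We need paths that move slowly and whose position at step $j$ has a law dominated by $\nu_j$. Constant paths would lose a power of $n$, because $\nu_n$ is more concentrated than $\nu_j$. The next lemma is purely finite-dimensional, and its constants depend on $(\Omega,\omega)$. Its first part is classical \cite{Wat}.

\begin{lemma}\label{lem:transport}
Let $\Omega\subset\R^r$ be closed and convex. Let $\omega:\Omega\to[0,\infty)$ be continuous, and real-analytic in the interior. Assume that $\min\omega=0$, that $I_1<\infty$, and that $\{\omega\leqslant c\}$ is a compact subset of the interior of $\Omega$ for some $c>0$.
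\begin{enumerate}
\item There are $\lambda_*>0$ and an integer $s_*\geqslant1$ such that $I_n\asymp n^{-\lambda_*}(1+\ln n)^{s_*-1}$.
\item There are $C,L>0$ and a compact set $\Omega_0$ with the following property. For each $n$, there is a finite measure $\mathsf P$ on paths $(\theta_1,\dots,\theta_n)\in\Omega^n$ whose marginals satisfy
\[
\mathsf P_n\geqslant\nu_n,\qquad\mathsf P_j\leqslant C\nu_j\quad(1\leqslant j\leqslant n).
\]
Almost every path either is constant, or stays in $\Omega_0$ and satisfies $|\theta_j-\theta_{j-1}|\leqslant L/j$ for $2\leqslant j\leqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: monomial charts.} We use Hironaka's theorem in the following form, see \cite{Ati} and \cite[Theorem 2.3]{Wat}. Every zero of $\omega$ has an open neighbourhood $O$ for which there is a proper analytic map $\Phi$ from an $r$-dimensional analytic manifold to $O$, which is an isomorphism above $O\cap\{\omega\neq0\}$. Every zero of $\omega\circ\Phi$ is the origin of local coordinates $u$ in which $\omega\circ\Phi$ is a monomial up to sign, and the Jacobian of $\Phi$ is a monomial times a non-vanishing function.

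By compactness and properness, finitely many coordinate cubes cover, through their images, a neighbourhood of $\{\omega=0\}$ up to a null set. This neighbourhood contains $\{\omega<c'\}$ for some $c'>0$. Split the cubes into orthants and rescale. We obtain finitely many Lipschitz charts $\Phi:[0,1]^r\to\Omega$, injective on $(0,1)^r$, in which
\[
\omega\circ\Phi=b\prod_iu_i^{\kappa_i},\qquad|\det D\Phi|\asymp\prod_iu_i^{\gamma_i-1},\qquad b>0,\quad\kappa\in\N^r\setminus\{0\},\quad\gamma_i\geqslant1.
\]
Let $\Omega_0$ be the union of their images.

Fix a chart. The coordinates with $\kappa_i=0$ factor out of all the measures below and will be kept constant along the paths, so we omit them. For the $p$ others, set $y_i=-\kappa_i\ln u_i$. Then $\Phi$ is Lipschitz in $y\in\R_+^p$. Let $\lambda=\min_i\gamma_i/\kappa_i$ and $\beta_i=\gamma_i/\kappa_i-\lambda$, and let $s\geqslant1$ be the number of $i$ with $\beta_i=0$. The pull-back of $e^{-j\omega}\dd\theta$ has a density comparable to
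\[
\sigma_j(y)=\exp\big(-\lambda|y|_1-\beta\cdot y-jbe^{-|y|_1}\big),\qquad|y|_1=\sum_iy_i .
\]
For an integer $M\geqslant1$, let $A_M=\{M-1\leqslant|y|_1<M\}$. Then $\int_{A_M}e^{-\beta\cdot y}\dd y\asymp M^{s-1}$. Summing over $M$, the total mass of $\sigma_j$ satisfies
\begin{equation}\label{eq:mass}
|\sigma_j|\asymp j^{-\lambda}(1+\ln j)^{s-1}.
\end{equation}
The set $\{\omega\geqslant c'\}$ contributes $O(e^{-c'j})$ to $I_j$. This proves the first part, with $(\lambda_*,s_*)$ given by a dominant chart. For every chart, $|\sigma_j|/I_j$ is comparable to $j^{\lambda_*-\lambda}(1+\ln j)^{s-s_*}$, which is eventually non-increasing. Hence
\begin{equation}\label{eq:persist}
|\sigma_n|/I_n\leqslant C\,|\sigma_j|/I_j\qquad\text{for }j\leqslant n.
\end{equation}

\emph{Step 2: paths in a chart.} Let $(y,y')$ be distributed according to the product of $\sigma_n(y)\dd y$ and the uniform law on $[0,1]^p$. If $y\in A_M$, set
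\[
\tau_j=\big(\ln(n/j)-2\big)_+,\qquad\alpha_j=(1-\tau_j/M)_+,\qquad y^{(j)}=\alpha_jy+(1-\alpha_j)y'.
\]
Then $y^{(n)}=y$. Since $|y-y'|_1\leqslant M+p$, we have $|y^{(j)}-y^{(j-1)}|_1\leqslant2(1+p)/j$. We claim that
\begin{equation}\label{eq:claim}
\text{the distribution of $y^{(j)}$ has density at most }C\,\frac{|\sigma_n|}{|\sigma_j|}\,\sigma_j .
\end{equation}
If $\tau_j=0$, this follows from $\sigma_n\leqslant\sigma_j$ and \eqref{eq:mass}. So assume $\tau=\tau_j>0$, which means $n=je^{\tau+2}$, and write $\alpha=\alpha_j$.

Fix $M$, and consider the image of $e^{-\beta\cdot y}\mathbf 1_{A_M}(y)\,\dd y\,\dd y'$ under $(y,y')\mapsto z=\alpha y+(1-\alpha)y'$. Its density is at most
\begin{equation}\label{eq:slab}
C\Big(\frac M{1+\alpha M}\Big)^{s-1}e^{-\beta\cdot z}\,\mathbf 1\{\alpha M-1\leqslant|z|_1\leqslant\alpha M+p\}.
\end{equation}
The support is clear, and $y_i\geqslant z_i-1$ for all $i$. If $\alpha\geqslant1/2$, fix $y'$ and change variables from $y$ to $z$ to get \eqref{eq:slab}. If $\alpha<1/2$, fix $y$ and change variables from $y'$ to $z$. The density is then at most $2^p\int_{A_M}e^{-\beta\cdot y}\mathbf 1\{z-\alpha y\in[0,1]^p\}\dd y$. In this integral, one coordinate with $\beta_i=0$ ranges over an interval of length at most one, given the others. The other $s-1$ such coordinates range over intervals of length at most $\min(M,1/\alpha)\leqslant2M/(1+\alpha M)$. Each remaining coordinate contributes at most $Ce^{-\beta_iz_i}$. This proves \eqref{eq:slab}.

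Now fix $z$, and put $\zeta=|z|_1$ and $v=jbe^{-\zeta}$. Note that $\alpha M=(M-\tau)_+$. If \eqref{eq:slab} is non-zero, then
\[
l:=1+\tau+\zeta-M\geqslant0,\qquad1+\alpha M\geqslant(1+\zeta)/(1+p).
\]
On $A_M$, we have
\[
\sigma_n(y)e^{\beta\cdot y}\leqslant\exp\big(-\lambda(M-1)-nbe^{-M}\big)=\exp\big(-\lambda(\tau+\zeta-l)-ve^{l+1}\big).
\]
The density of $y^{(j)}$ at $z$ is therefore at most
\[
Ce^{-\lambda\tau}\Big(1+\frac\tau{1+\zeta}\Big)^{s-1}e^{-\lambda\zeta-\beta\cdot z}\sum_le^{\lambda l}\exp(-ve^{l+1}),
\]
where the contributing values of $l$ are non-negative and differ by integers. If $\zeta>p$, they satisfy $l\leqslant p+1$. If $\zeta\leqslant p$, then $v\geqslant be^{-p}$. In both cases, the sum is at most $Ce^{-2v}$. Finally, $\ln j\leqslant\zeta+v/b$ gives $1+\ln j\leqslant(1+\zeta)(1+v/b)$, and so
\[
1+\frac\tau{1+\zeta}\leqslant\Big(1+\frac vb\Big)\frac{1+\ln n}{1+\ln j}.
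\]
Since $(1+v/b)^{s-1}e^{-2v}\leqslant Ce^{-v}$, the claim \eqref{eq:claim} follows from \eqref{eq:mass}.

\emph{Step 3: conclusion.} For each chart, take the distribution of $(\Phi(y^{(j)}))_{j\leqslant n}$, multiplied by $C/I_n$. By \eqref{eq:claim} and \eqref{eq:persist}, its $j$-th marginal is at most $C\nu_j$. Add the constant paths distributed according to $\mathbf 1_{\omega\geqslant c'}\nu_n$. By the first part,
\[
\mathbf 1_{\omega\geqslant c'}\nu_n\leqslant\frac{I_j}{I_n}e^{-c'(n-j)}\nu_j\leqslant C(1+n-j)^{\lambda_*}e^{-c'(n-j)}\nu_j\leqslant C\nu_j .
\]
Let $\mathsf P$ be the sum of these measures. As the charts cover $\{\omega<c'\}$ up to a null set, $\mathsf P_n\geqslant\nu_n$.
\end{proof}

\subsection{Combining the two scales}

We return to the set $\Omega$ and the function $\omega$ of Lemma~\ref{lem:omega}, which satisfy the hypotheses of Lemma~\ref{lem:transport}. For $\theta\in\Omega$, choose measurably a count vector $[n\theta]$ of size $n$ with $|[n\theta]-n\theta|_\infty\leqslant1$. Given $L\geqslant0$, let $B_n(\theta)$ be the set of count vectors $k$ of size $n$ with $|k-n\theta|_\infty\leqslant L+3$. Define
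\[
g_n(\theta)=\bar f([n\theta]),\qquad E_n(\theta)=\sum_{k\in B_n(\theta)}d(k).
\]

\begin{lemma}\label{lem:twoscale}
With $n_0$ and all constants depending only on $K$ and $L$, for $n\geqslant n_0$ and $\theta,\theta'\in\Omega$,
\begin{gather}
Z_n\asymp e^{-n\F_*}n^{r/2}I_n,\qquad P(k)\asymp n^{-r}e^{-n\omega(\theta)}/I_n\quad\text{for }k\in B_n(\theta),\label{eq:Z}\\
\nu_n(E_n)\leqslant CD_n(f),\qquad\nu_n(g_n^2)\leqslant C\mu_n(f^2),\label{eq:i}\\
|g_n(\theta)-g_{n-1}(\theta')|^2\leqslant CE_n(\theta)\quad\text{if }|\theta-\theta'|\leqslant L/n,\label{eq:ii}\\
\mu_n(f^2)\leqslant\tfrac12\mu_{n-1}(f^2)+CnD_n(f)+C\nu_n(g_n^2).\label{eq:iii}
\end{gather}
\end{lemma}

\begin{proof}
For $n_0$ large, $B_n(\theta)\subset n\Omega'$. Since $\omega$ is Lipschitz, Lemma~\ref{lem:omega} gives $Z_nP(k)\asymp n^{-r/2}e^{-n\F_*-n\omega(\theta)}$ for $k\in B_n(\theta)$. Each $B_n(\theta)$ has between $1$ and $C$ elements. The set $V_k=\{\theta\in\Omega:k\in B_n(\theta)\}$ has volume $|V_k|\leqslant Cn^{-r}$. If $k\in n\Omega$, then $V_k$ contains the image of $\Omega$ by the homothety of centre $k/n$ and ratio $1/n$, so $|V_k|\geqslant cn^{-r}$. Lemma~\ref{lem:local} with $f=1$ shows that $\sum_{k\in n\Omega}P(k)\geqslant1/4$. Consequently
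\[
n^{-r}\asymp\sum_kP(k)|V_k|=\int_\Omega\sum_{k\in B_n(\theta)}P(k)\,\dd\theta\asymp Z_n^{-1}n^{-r/2}e^{-n\F_*}I_n .
\]
This proves \eqref{eq:Z}. In particular $\nu_n(V_k)\leqslant CP(k)$, which gives \eqref{eq:i}, and $\nu_n(V_k)\geqslant cP(k)$ for $k\in n\Omega$.

Any two elements of $B_n(\theta)$ are joined within $B_n(\theta)$ by at most $C$ moves $k\to k-e_b+e_a$. Applying Lemma~\ref{lem:poincare} twice per move,
\begin{equation}\label{eq:box}
|\bar f(k)-g_n(\theta)|^2\leqslant CE_n(\theta)\qquad\text{for }k\in B_n(\theta).
\end{equation}
If $|\theta-\theta'|\leqslant L/n$, then $[(n-1)\theta']+e_1\in B_n(\theta)$, so one more use of Lemma~\ref{lem:poincare} gives \eqref{eq:ii}. Finally, for $k\in n\Omega$, Lemma~\ref{lem:poincare} and \eqref{eq:box} give
\[
P(k)\mu^k(f^2)\leqslant2nP(k)d(k)+C\int_{V_k}(g_n^2+E_n)\,\dd\nu_n .
\]
Summing over $k$ and using Lemma~\ref{lem:local} yields \eqref{eq:iii}.
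\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We may assume $f(\varnothing)=0$. Take $L$ from Lemma~\ref{lem:transport}. By \eqref{eq:ratio}, $\mu_n(f^2)\leqslant2D_n(f)+2e^{3K}\mu_{n-1}(f^2)$. Hence $\mu_n(f^2)\leqslant C\Sigma_n(f)$ for $n\leqslant n_0$. For $n>n_0$, \eqref{eq:ii} and Cauchy--Schwarz show that, for $\mathsf P$-almost every path,
\[
g_n(\theta_n)^2\leqslant2g_{n_0}(\theta_{n_0})^2+Cn\sum_{j=n_0+1}^nE_j(\theta_j).
\]
Integrating against $\mathsf P$ and using \eqref{eq:i}, we get $\nu_n(g_n^2)\leqslant Cn\Sigma_n(f)$. Then \eqref{eq:iii} reads $\mu_n(f^2)\leqslant\frac12\mu_{n-1}(f^2)+Cn\Sigma_n(f)$, and \eqref{eq:hardy} follows by induction.

For the last statement, take $L=0$ and let $\mathsf P$ be the law of the constant path with value distributed as $\nu_n$. Since $\omega$ is Lipschitz and vanishes in $\Omega$, we have $I_n\geqslant cn^{-r}$, while $I_j\leqslant|\Omega|$. Thus $\mathsf P_j=\nu_n\leqslant Cn^r\nu_j$. The same argument gives \eqref{eq:hardy} with the factor $Cn^{r+1}$, and all constants now depend only on $K$.
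\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Let $\rho_\theta\propto e^{\theta\cdot\varphi}m$ and $\Omega=\R^r$. Let $\omega(\theta)$ be $\frac12|\theta|^2-\ln m(e^{\theta\cdot\varphi})$ minus its minimum. This function is analytic and at least $(\frac12-\frac1{4c})|\theta|^2-C$, so Lemma~\ref{lem:transport} applies. The Hubbard--Stratonovich formula, used as in \cite{LM}, gives $\mu_n=\int\rho_\theta^{\otimes n}\nu_n(\dd\theta)$.

Assume $f(\varnothing)=0$, and put $g_n(\theta)=\rho_\theta^{\otimes n}(f)$ and $E_n(\theta)=\rho_\theta^{\otimes n}((\partial_nf)^2)$. Then $\nu_n(E_n)=D_n(f)$ and $g_1^2\leqslant E_1$. By the Efron--Stein inequality, the variance of $f$ under $\rho_\theta^{\otimes n}$ is at most $nE_n(\theta)$. Hence $\mu_n(f^2)\leqslant nD_n(f)+\nu_n(g_n^2)$.

Let $\chi$ be the density of $\rho_{\theta'}^{\otimes(n-1)}$ with respect to $\rho_\theta^{\otimes(n-1)}$. Its variance is zero if $\theta=\theta'$. It is at most $(1+C/n^2)^{n-1}-1\leqslant C/n$ if $\theta,\theta'\in\Omega_0$ and $|\theta-\theta'|\leqslant L/n$. In both cases, the identity \eqref{eq:cov}, written for $\rho_\theta^{\otimes n}$, gives $|g_n(\theta)-g_{n-1}(\theta')|^2\leqslant CE_n(\theta)$. Integrating along the paths of $\mathsf P$ as above proves \eqref{eq:hardy}.

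The process has finite jump rates and does not explode, since deaths occur at rate at most one. It is reversible for $\Pi$, with Dirichlet form $\sum_{n\geqslant1}p_nD_n(f)$. The bounds on $t_{\rm rel}$ follow as in Step 1 of the next proof.
\end{proof}

\subsection{Long-time convergence}

From now on, constants may depend on $m$, $W$ and $A$.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
\emph{Step 1: relaxation time.} We have $A^{-1}\leqslant(N+1)p_n\leqslant A$. By \eqref{eq:dirichlet} and \eqref{eq:ratio}, $\Sigma_N(f)\leqslant Ae^{3K}(N+1)\D(f)$. Theorem~\ref{thm:hardy} thus gives
\begin{equation}\label{eq:H2}
\mu_n\big((f-f(\varnothing))^2\big)\leqslant CN^2\D(f)\qquad\text{for all }n\leqslant N.
\end{equation}
Averaging over $n$ gives $t_{\rm rel}\leqslant CN^2$. The last statement of Theorem~\ref{thm:hardy} gives the bound in terms of $K$ in the same way. For the lower bound, let $f$ be the number of particles. Then $\D(f)\leqslant1$ and $\Var_\Pi(f)\geqslant N^2/(12A)$.

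\emph{Step 2: a super-Poincar\'e inequality.} We show that, for large $N$ and all integers $\ell\in[\sqrt N,N]$,
\begin{equation}\label{eq:super}
\Pi(f^2)\leqslant C\ell^2\D(f)+N^Ce^{CN/\ell}\,\Pi(|f|)^2.
\end{equation}
Let $\Gamma=\sum_{n\leqslant N}\mu_n(|f|)\leqslant CN\Pi(|f|)$. Since $|f(\varnothing)|\leqslant\Gamma$, Theorem~\ref{thm:hardy} gives
\begin{equation}\label{eq:low}
\sum_{n\leqslant\min(2\ell,N)}\mu_n(f^2)\leqslant C\ell^2\Sigma_N(f)+C\ell\,\Gamma^2 .
\end{equation}
Let $2\ell<n\leqslant N$. By the first part of Lemma~\ref{lem:transport}, $\nu_n\leqslant Ce^{-(n-j)\omega}\nu_j$ for $n-\ell\leqslant j\leqslant n$. So there is a constant $B$ such that $\nu_n\leqslant\nu_{n-\ell}/4$ on $\{\omega\geqslant B/\ell\}$. On this set, we use the bound $g_n^2\leqslant2g_{n-\ell}^2+C\ell\sum_{n-\ell<j\leqslant n}E_j$, which follows from \eqref{eq:ii}. On its complement, \eqref{eq:Z} gives $|g_n(\theta)|\leqslant\Gamma/P([n\theta])\leqslant CN^re^{BN/\ell}\Gamma$. With \eqref{eq:i}, we obtain
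\[
\nu_n(g_n^2)\leqslant\frac12\nu_{n-\ell}(g_{n-\ell}^2)+C\ell\sum_{n-\ell<j\leqslant n}D_j(f)+CN^{2r}e^{2BN/\ell}\Gamma^2 .
\]
Sum over $2\ell<n\leqslant N$. The terms $\nu_j(g_j^2)$ on the right are absorbed by the left-hand side if $j>2\ell$, and bounded by \eqref{eq:i} and \eqref{eq:low} if $\ell<j\leqslant2\ell$. Then sum \eqref{eq:iii} over the same range, and use $N\leqslant\ell^2$. This gives
\[
\sum_{n\leqslant N}\mu_n(f^2)\leqslant C\ell^2\Sigma_N(f)+CN^{2r+1}e^{2BN/\ell}\Gamma^2,
\]
which implies \eqref{eq:super}.

\emph{Step 3: forgetting the initial particles.} By \eqref{eq:ratio}, each particle is removed at rate at least $c_0/N$, where $c_0=e^{-3K}/A$. We can thus construct the process as follows. Give each initial particle and each proposed particle an independent exponential lifetime of rate $c_0/N$, and use further clocks for the rest of the death rates. At time $t_0=(N/c_0)\ln(2N/\varepsilon)$, no initial particle is left, except on an event of probability at most $\varepsilon/2$.

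The proposed particles whose lifetime has not expired at $t_0$ form a Poisson process of intensity at most $(N/c_0)m$. Outside the exceptional event, $\bX_{t_0}$ is a sub-configuration of this process. For a symmetric set $G\subset S^n$, the expected number of its sub-configurations lying in $G$ is at most
\[
\frac{(N/c_0)^n}{n!}\,m^{\otimes n}(G)\leqslant e^{CN}\,\Pi(G).
\]
So the law of $\bX_{t_0}$ is the sum of a measure of mass at most $\varepsilon/2$ and a measure $h\Pi$ with $0\leqslant h\leqslant e^{CN}$.

\emph{Step 4: conclusion.} For bounded $N$, Steps 1 and 3 suffice, so let $N$ be large. Let $h_t$ be the image of $h$ under the semigroup, and $H(t)=\ln\Pi(h_t^2)$. Then $\Pi(h_t)\leqslant1$, $H(0)\leqslant CN$ and $H'=-2\D(h_t)/\Pi(h_t^2)$. Take $C_1$ large. As long as $H\geqslant C_1\ln N$, apply \eqref{eq:super} to $h_t$ with $\ell=\lceil\max(\sqrt N,C_1N/H)\rceil$. The last term of \eqref{eq:super} is then at most $e^H/2$, so $H'\leqslant-c/\ell^2$. Hence $H$ falls below $C_1\ln N$ within a time
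\[
C\int_1^{CN}\Big(N+\frac{N^2}{H^2}\Big)\dd H\leqslant CN^2 .
\]
By Step 1, a further time $CN^2\ln(N/\varepsilon)$ brings $\|h_t-\Pi(h)\|_{L^2(\Pi)}$ below $\varepsilon$.
\end{proof}

\subsection{Sampling and optimality}

Although the process spends only a fraction of order $1/N$ of its time at each size, occupation times at a single size are accurate after a time of order $N^2$.

\begin{lemma}\label{lem:occupation}
Let the weights be $A$-balanced and $\bX_0=\varnothing$. Let $n\leqslant N$, let $G\subset S^n$ be symmetric, and set $Y_T(G)=(Tp_n)^{-1}\int_0^T\mathbf 1_G(\bX_t)\dd t$. Then
\[
\E\big[1\wedge|Y_T(G)-\mu_n(G)|\big]\leqslant CN/\sqrt T.
\]
\end{lemma}

\begin{proof}
The function $g=\mathbf 1_G/p_n-\mu_n(G)$ is centred under $\Pi$. By \eqref{eq:H2}, for every $f$,
\[
|\Pi(gf)|\leqslant\mu_n(|f-f(\varnothing)|)+\Pi(|f-f(\varnothing)|)\leqslant CN\sqrt{\D(f)}.
\]
Thus $\langle g,(-\mathcal L)^{-1}g\rangle_\Pi\leqslant CN^2$, where $\mathcal L$ is the generator. By the spectral theorem, the stationary process satisfies $\E|Y_T(G)-\mu_n(G)|^2\leqslant CN^2/T$.

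Let $\tau$ be the time at which the stationary process first hits $\varnothing$. By \eqref{eq:H2}, the spectrum of $-\mathcal L$ for the process killed at $\varnothing$ lies above $1/(CN^2)$. So $\mathbb P(\tau>u)\leqslant e^{-u/(CN^2)}\leqslant CN^2/u$. The process shifted by $\tau$ has the law of the process started from $\varnothing$. On $\{\tau\leqslant u\}$, the shift changes the time spent in $G$ by at most the time spent in $G$ during $[0,u]$ and $[T,T+u]$. The mean of the latter is at most $2up_n$. The total error is therefore at most $CN/\sqrt T+CN^2/u+2u/T$. Take $u=N\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
For the first part, it suffices to consider symmetric sets $G\subset S^N$. Given the trajectory, the output lies in $G$ with probability $Y_T(G)/Y_T(S^N)$, if $Y_T(S^N)>0$. In all cases, this conditional probability differs from $\mu_N(G)$ by at most
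\[
1\wedge|Y_T(G)-\mu_N(G)|+1\wedge|Y_T(S^N)-1|.
\]
Lemma~\ref{lem:occupation} concludes.

For the second part, steps occur at rate at most two, and the total running time is $O(N^2\ln^2N)$. For the error bounds we may take $N$ large. By \eqref{eq:Z} and Lemma~\ref{lem:transport},
\[
Z_n\asymp e^{-n\F_*}\,n^{r/2-\lambda_*}(1+\ln n)^{s_*-1}.
\]
So the oscillation of $\ln Z_n+n\F_*$ over $M/2\leqslant n\leqslant2M$ is bounded uniformly in $M$. Hence there is $C_2=C_2(m,W)\geqslant K$ such that, if $|a_n-\ln Z_n|\leqslant1$ for $n\leqslant M$, then the extrapolated guesses satisfy $|a_n-\ln Z_n|\leqslant C_2$ for $n\leqslant2M$.

Suppose that a stage starts with errors at most $C_2$, as the first one does. Its weights are then $e^{2C_2}$-balanced. Since $a_0=0$ throughout, $p_n/p_0=Z_ne^{-a_n}$. By Lemma~\ref{lem:occupation}, for each copy and each $n$, we have $|a_n+\ln(T_n/T_0)-\ln Z_n|\leqslant1$ with probability at least $1-C/\sqrt{\ln N}\geqslant3/4$. By Hoeffding's inequality, the median violates this bound with probability at most $N^{-5/2}$. There are $O(N)$ pairs $(M,n)$. So, with probability $1-O(N^{-3/2})$, the errors after item 2 of every stage are at most $1$. On this event, the final weights are $e^2$-balanced and the first part applies. The estimate of $\F_*$ follows from the oscillation bound.
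\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y=\pi_\bx(\varphi)\in[-1,1]$. The Gibbs measure for $m'$ is $\mu_N'\propto e^Y\mu_N$, and
\[
\mu'_N(Y)-\mu_N(Y)=\Cov_{\mu_N}(Y,e^Y)/\mu_N(e^Y)\geqslant e^{-2}v.
\]
So the total variation distance between $\mu_N$ and $\mu'_N$ is at least $v/15$. The two output laws are then at distance at least $v/30$.

By Hoeffding's lemma, $\mathcal H(m|m')\leqslant1/(2N^2)$. Let $u=(vN/30)^2$. By Pinsker's inequality, the two sequences of draws can be coupled so that their first $\lfloor u\rfloor$ terms agree, except with probability at most $\sqrt u/(2N)=v/60$. Let $T$ be the mean number of draws used under $m$. With the same internal randomness, the two runs give different outputs with probability at most $v/60+T/u$. Hence $T\geqslant uv/60=v^3N^2/54000$.

Conversely, for $n\leqslant N$, replacing $m$ by $m'$ changes $\mu_n$ and $Z_n$ by factors in $[e^{-2},e^2]$. So \eqref{eq:hardy} holds for $m'$ and $n\leqslant N$ with constant $e^4C(m,W)$, and the weights $w_n=1/Z_n$ computed for $m$ are $e^4$-balanced in both cases. The proof of the first part of Theorem~\ref{thm:sampling} uses only these facts and \eqref{eq:ratio}. A horizon $C(m,W)v^{-2}N^2$ therefore suffices in both cases.
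\end{proof}

\end{document}
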